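# A short proof of the Hoppen–Wormald transfer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppen and Wormald proved that local deletion algorithms obey the same differential equations on all regular graphs of large girth as on random regular graphs. They deduced that bounds obtained by prioritised greedy algorithms transfer from the random setting to large girth. We give a short direct proof, based on cutting edges of a tree and on Gronwall's inequality. For the large-girth statements it uses no random graphs and no concentration inequalities. For operations that delete whole vertices, it also removes the technical hypotheses on the prioritised algorithm.

## 1. Introduction

Many bounds for random regular graphs come from greedy algorithms that repeatedly pick a vertex, explore a bounded neighbourhood, and delete what was explored. Hoppen and Wormald [HW] proved that such bounds hold for all regular graphs of large girth. Their theorem has three forms, numbered here as in the 2013 arXiv version.

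- Theorem 6.5 says that parallel ("chunky") algorithms follow an explicit differential equation, both on random graphs with given degrees and on regular graphs of large girth.
- Theorem 7.3 transfers deprioritised sequential algorithms to large girth.
- Theorem 8.1 transfers the results of Wormald's analysis of prioritised algorithms [W].

We prove all three, as Theorem 1, Corollary 2 and Theorem 3.

**Previous work.** The proof in [HW] is the only one we know in this generality, and later applications such as [C, HM] rely on it. It passes from large girth to random regular graphs by concentration, and then to the pairing model. Each parallel round is simulated by a sequential process in several phases, which is analysed using the differential equation method and a switching inequality. For prioritised algorithms, it then retraces the phase-by-phase deprioritisation proof of [W].

For particular algorithms there is a direct route: prove an independence lemma on the tree and derive a recurrence. This is due to Lauer and Wormald [LW] and was developed in [HW08, H, KKV]. Closest to our argument is Thornton [T]. For a greedy colouring process, he proves independence by running the two sides of an edge separately, and obtains a size-biased branching process. Hoppen and Wormald turned to random graphs because independence lemmas had to be found case by case, and were not expected to hold when an action depends on several branches at once [HW, end of §7].

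**What is new.** We show that the direct route works in full generality.

1. One independence lemma covers every local deletion algorithm, provided one conditions on the survival of *edges* and resolves clashes suitably (§3). A short coupling shows that the way clashes are resolved does not matter (§4).
2. One feedback rule replaces the phases and burn-in periods of deprioritisation (§5). When a required degree becomes scarce, we operate on uniformly random vertices instead.
3. Consequently, for vertex-deleting operations, *every* rule for prioritising degrees transfers to large girth (Corollary 4).

Beyond elementary facts on differential equations, we quote only standard facts about random graphs and martingales. These are used only for the statements that concern random graphs.

## 2. Definitions and results

Fix $r$ and a finite set of colours, one of them called *neutral*. Graphs have maximum degree at most $r$ and coloured vertices. Input graphs have $n$ vertices, all neutral. The *type* of a vertex is the pair (colour, degree), and $d(i)$ is the degree of type $i$. We delete only edges: a deleted vertex of [HW] is, for us, an isolated vertex with an output colour.

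### Operations

An *operation* starts at a vertex, which is initially the only vertex it has *seen*. To make a *query*, it chooses a seen vertex, follows a uniformly random unqueried edge at that vertex, and sees the other end. After at most $m$ queries, where $m\ge1$ is fixed, it stops. It then deletes all queried edges, recolours some seen vertices, and earns a bounded *reward*. Its decisions and reward are randomised functions of the pattern of queried edges and the types of the seen vertices.

A local rule and a recolouring rule in the sense of [HW] form an operation. Querying their open adjacency $(i,\diamond)$ is a query in our sense. Querying $(i,\tau)$ merely adds an already seen vertex to their query graph. The increment of their output function is the reward. Fix one operation from now on.

### The drift

Let $Y$ be the vector recording the number of vertices of each type and, in one extra coordinate, the total reward. We use the maximum norm. For a vector $y$ with nonnegative type coordinates, put
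$$s(y)=\sum_k d(k)y_k,\qquad q_k(y)=\frac{d(k)y_k}{s(y)}.$$
If $s(y)=0$, let $q(y)$ be any distribution on the types of positive degree.

Run the operation from a vertex of type $i$, answering each query with a new vertex whose type is drawn independently from $q(y)$. Let $f_i(y)=(f_{k,i}(y))_k$ be the expected change in $Y$. These are the functions $f_{k,i}$ of [HW], and they are polynomials in $q(y)$. Put
$$h_i(y)=y_if_i(y).$$

Each $h_i$ is globally Lipschitz. Indeed, if $d(i)=0$ then $f_i$ is constant. Otherwise $y_i\le s(y)$, while $f_i$ is bounded and has partial derivatives $O(1/s(y))$.

Extend $h_i$ to all vectors by replacing negative type coordinates with $0$. For bounded measurable rates $p_i:[0,X]\to[0,\infty)$, the equation
$$y'=\sum_i p_i(x)\,h_i(y),\qquad y(0)=Y(0)/n \tag{1}$$
then has a unique Lipschitz solution, with derivatives understood almost everywhere. Its type coordinates stay nonnegative, since $h_{k,i}(y)\ge0$ when $y_k\le0$.

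### Chunky algorithms

A *chunky algorithm* has rounds $t=1,\dots,N$ and probabilities $p_{t,i}$. In round $t$, every vertex $v$ receives an independent *seed*. This consists of a uniform variable $U_{v,t}\in[0,1]$ and independent randomness for an operation at $v$. (Seeds specify edges through an arbitrary fixed ordering at each vertex, which does not affect any distribution.) A vertex of current type $i$ is *selected* if $U_{v,t}<p_{t,i}$. All selected vertices run their operations on the graph as it was at the start of the round. We write $Y(t)$ for the value of $Y$ after round $t$.

A *clash convention* decides the outcome when operations come near each other or near a short cycle. Let the *state* of a vertex be its colour together with its set of remaining edges, and measure distances in the input graph. We allow any convention with the following properties, for some constant $\ell\ge m$.

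- **(C1)** States change only within distance $\ell$ of a selected vertex. Only selected vertices earn rewards, and these are bounded.
- **(C2)** The new state and the reward of a vertex are a fixed function of its $3\ell$-ball, together with the states and seeds there.
- **(C3)** Suppose $v$ is selected, no other vertex within distance $2\ell$ is selected, and the $\ell$-ball about $v$ is a tree. Then the reward of $v$ and all changes in that ball are those prescribed by its operation.

The convention of [HW] qualifies, with $\ell$ the larger of $m$ and the depth of the local rule. No single operation creates their clash colours unless it sees one. Hence the subspace where the clash coordinates vanish is invariant under (1). We may therefore set $p_i=0$ for clash types, as [HW] requires, and our error bounds also bound the number of vertices with clash colours.

### Results

**Theorem 1.** *Fix an operation, a clash convention, and bounded measurable rates $p_i\ge0$ on $[0,X]$. Let $y$ solve (1). There is a constant $C$ such that, for all small $\varepsilon>0$, the chunky algorithm with*
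$$p_{t,i}=\int_{(t-1)\varepsilon}^{t\varepsilon}p_i(x)\,dx,\qquad N=\lfloor X/\varepsilon\rfloor$$
*has the following properties.*

*(a) On every $r$-regular graph of girth at least $C/\varepsilon$, we have $|\mathbb EY(t)/n-y(\varepsilon t)|\le C\varepsilon$ for all $t\le N$.*

*(b) On a uniformly random graph with any given degrees at most $r$, asymptotically almost surely (a.a.s.) $|Y(t)/n-y(\varepsilon t)|\le C\varepsilon$ for all $t\le N$.*

A sequential algorithm that uses type $i$ with frequency $a_i(x)$ around step $xn$ has the associated equation
$$y'=\sum_i a_i(x)\,f_i(y). \tag{2}$$
Here the $a_i:[0,X]\to[0,1]$ are measurable, $y$ has nonnegative type coordinates, and $y(0)=Y(0)/n$ for an $r$-regular input.

**Corollary 2.** *Suppose $y$ solves (2), and for some $\gamma>0$ we have $y_i(x)\ge\gamma$ whenever $a_i(x)>0$. Then there are chunky algorithms satisfying conclusion (a) for this $y$, with all $p_{t,i}\le\varepsilon/\gamma$.*

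*Proof.* Take $p_i=a_i/y_i$ where $a_i>0$, and $p_i=0$ elsewhere. ∎

With $\gamma=\delta$ and $X=x_0-\delta$ in their notation, this is Theorem 7.3 of [HW].

Prioritised algorithms need a further idea, because they operate on types of density zero. Call an operation *native* if it makes at least one query when started at a non-isolated vertex, and recolours only vertices that it isolates. The native rules of [HW] have these properties. Call a native operation *vertex-deleting* if, whenever it queries from a vertex, it eventually queries all edges at that vertex.

For a native operation, let types $1,\dots,r$ be the neutral types of these degrees. We work in the invariant subspace where the other types of positive degree have coordinate $0$, and we put $y_{r+1}=q_{r+1}=0$. A *trajectory* is a solution of (2) that uses only $a_1,\dots,a_r$ and has $s(y)>0$ on $[0,X]$.

**Theorem 3.** *Let $y$ be a trajectory of a native operation. Suppose there are $c,C>0$ such that, along $y$,*
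$$f_{k,j}(y)\le C(y_k+y_{k+1})-c\,\mathbf 1_{j=k}\qquad(1\le j,k\le r,\ a_j(x)>0). \tag{3}$$
*Then for every $\delta>0$ there is a chunky algorithm with this operation and all $p_{t,i}\le\delta$ such that*
$$|\mathbb EY(N)/n-y(X)|<\delta$$
*on every $r$-regular graph of sufficiently large girth. If the operation is vertex-deleting, (3) holds automatically.*

We deduce Theorem 8.1 of [HW] at the end of §5.

Finally, a *sequential algorithm* repeatedly chooses an available degree $j\ge1$ and performs the operation at a uniformly random vertex of that degree. The choice of $j$ may depend in any way on the degrees and on the outcomes of earlier steps. Always choosing the least positive degree is one example.

**Corollary 4.** *Let the operation be vertex-deleting. Suppose that on the random $r$-regular graph some sequential algorithm a.a.s. reaches a state with $Y/n=\rho+o(1)$. Then the conclusion of Theorem 3 holds with $\rho$ in place of $y(X)$.*

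## 3. The surviving tree is a Galton–Watson tree

Under the *plain* clash convention:

- exactly the queried edges are deleted;
- every operation earns its reward;
- a vertex seen by exactly one operation takes the colour prescribed by it, and all other vertices keep their colours.

This satisfies (C1)–(C3) for every $\ell\ge m$. Its useful feature is that the two sides of an edge of a tree cannot influence each other until that edge is queried.

For a distribution $y$ on types, define a random tree $T(y)$ as follows. The root has type distributed as $y$. Every other vertex independently has type distributed as $q(y)$. Each vertex has as many children as its degree requires. A *branch* is the subtree descending from a non-root vertex, its *top*, together with a half-edge pointing to the parent.

**Lemma 5.** *Run $t$ plain rounds on $T(y)$, and let $\mu$ be the distribution of the final type of the root. Then the surviving component of the root is distributed as $T(\mu)$.*

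*Proof.* Cut a set $S$ of edges of a tree into half-edges. We can run the algorithm on each resulting piece alone, with the same seeds and with half-edges counting towards degrees. Call a piece *quiet* if none of its half-edges is queried in the $t$ rounds; otherwise abandon its run. Until a cut edge is queried, no operation sees anything outside its own piece. So, by induction on the rounds:

> $(*)$ All edges of $S$ survive if and only if all pieces are quiet. In that case the run on the whole tree agrees with the runs on the pieces.

The same holds when we cut a branch, with "and the branch is quiet" added to the left-hand side.

Let $\beta$ be the probability that a random branch of $T(y)$ is quiet. If $s(y)=0$ or $\beta=0$, the root ends up isolated and there is nothing to prove. Otherwise, condition a random branch on being quiet. Let $\nu$ be the resulting law of the surviving component of its top, and let $q'$ be the law of the top's final type.

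Let $o$ be either the root of $T(y)$ or the top of a random branch. Condition on its initial type, and fix a type $k$ and a set $S$ of edges from $o$ to its children. Let $E$ be the event that the surviving edges from $o$ to its children are exactly those in $S$, that $o$ has final type $k$, and (in the second case) that the branch is quiet.

Cut $S$. By $(*)$, $E$ is the intersection of an event determined by the piece containing $o$ with the events that each of the $|S|$ other pieces is quiet. All the pieces are independent, and those $|S|$ pieces are random branches. Hence, given $E$, the components hanging from $S$ are independent with law $\nu$.

This conclusion does not depend on the initial type of $o$ or on the choice of $S$, whose size is determined by $k$. Apply it generation by generation. It shows that the root's component is a Galton–Watson tree in which the root's type has law $\mu$ and the other types are independent with law $q'$.

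It remains to identify $q'$. Counting surviving edges at the root gives
$$d(k)\mu_k=\sum_i d(i)y_i\;\mathbb P(\text{first edge survives, root ends with type }k\mid\text{root starts with type }i).$$
Now $d(i)y_i=s(y)q_i(y)$. If the root's initial type is drawn from $q(y)$, then cutting its first edge leaves two independent random branches. So $(*)$ gives $d(k)\mu_k=s(y)\,\beta^2q'_k$. Normalising, $q'=q(\mu)$. ∎

## 4. Proof of Theorem 1

Implicit constants depend only on $r$, the colours, the operation, the convention, $X$ and $P=\sup_{i,x}p_i(x)$. We twice use the following fact, for $t\le N$:
$$\theta_0=0,\quad \theta_t\le(1+A\varepsilon)\theta_{t-1}+A\varepsilon^2\quad\Longrightarrow\quad\theta_t\le \varepsilon e^{AX}. \tag{4}$$
It holds because $\theta_t+\varepsilon\le(1+A\varepsilon)(\theta_{t-1}+\varepsilon)$.

Put $R=4\ell N$. By (C2), the states, operations and rewards of a vertex in all $N$ rounds are determined by its $R$-ball and the seeds there. Call an input graph *tree-like* if the law of the $R$-ball about a uniformly random vertex is within total variation distance $\varepsilon$ of that about the root of $T(y(0))$. We show that on every tree-like graph
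$$|\mathbb EY(t)/n-y(\varepsilon t)|=O(\varepsilon)\qquad(t\le N). \tag{5}$$
An $r$-regular graph of girth greater than $2R+1$ is tree-like, so this gives (a).

Call $v$ *awake* in round $t$ if $U_{v,t}<P\varepsilon$. Only awake vertices can be selected. Call an awake vertex *crowded* if another vertex within distance $2\ell$ is awake, or if its $\ell$-ball is not a tree. At most $\varepsilon n$ of the $\ell$-balls are not trees, so the expected number of crowded vertices in a round is $O(\varepsilon^2n)$.

**Step 1: the plain convention.** Write $\bar Y(t)$ for the vector in the plain run, and put $\bar y_t=\mathbb E\bar Y(t)/n$. Let $\Delta_v$ be the change in $\bar Y$ that the operation at $v$ would make if it were performed alone in round $t$. By (C1) and (C3),
$$\bar Y(t)-\bar Y(t-1)=\sum_{v\text{ selected}}\Delta_v+O(\text{number of crowded vertices}).$$
So, for a uniformly random vertex $v$ with current type $i(v)$,
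$$\bar y_t-\bar y_{t-1}=\mathbb E\big[p_{t,i(v)}\Delta_v\big]+O(\varepsilon^2).$$

The random variable in brackets is $O(\varepsilon)$. Since the graph is tree-like, replacing $v$ by the root of $T(y(0))$ changes its expectation by $O(\varepsilon^2)$. By Lemma 5, the root's component after $t-1$ rounds is distributed as $T(\mu)$, where $\mu$ is within $\varepsilon$ of the type coordinates of $\bar y_{t-1}$. In $T(\mu)$, each query finds a new vertex with an independent type of law $q(\mu)$. So the expectation at the root is exactly $\sum_ip_{t,i}h_i(\mu)$. As $h_i$ is Lipschitz,
$$\bar y_t=\bar y_{t-1}+\sum_ip_{t,i}\,h_i(\bar y_{t-1})+O(\varepsilon^2).$$

Integrating (1) over $[(t-1)\varepsilon,t\varepsilon]$ shows that $y(\varepsilon t)$ satisfies the same recurrence. Hence (4) gives $|\bar y_t-y(\varepsilon t)|=O(\varepsilon)$.

**Step 2: any convention.** Run the given convention and the plain one with the same seeds. Let $D_t$ be the set of vertices whose states differ after round $t$. Call an awake vertex *bad* in round $t$ if it is crowded or lies within distance $\ell$ of $D_{t-1}$. The seeds of round $t$ are independent of $D_{t-1}$, so the expected number of bad vertices is
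$$O(\varepsilon\,\mathbb E|D_{t-1}|+\varepsilon^2n).$$

An awake vertex that is not bad is selected in both runs or in neither. By (C1) and (C3), it earns the same reward in both, and the states in its $\ell$-ball still agree after the round. Thus every vertex of $D_t\setminus D_{t-1}$ lies within distance $\ell$ of a bad vertex.

Therefore (4) applies to $\theta_t=\mathbb E|D_t|/n$ and gives $\mathbb E|D_t|=O(\varepsilon n)$. The expected number of bad vertices over all rounds is then $O(\varepsilon n)$, which bounds the difference in rewards. So $\mathbb E|Y(t)-\bar Y(t)|=O(\varepsilon n)$. This proves (5), and hence (a).

**Part (b).** For fixed $R$ and $\varepsilon$, a uniformly random graph with given degrees at most $r$ is a.a.s. tree-like. This is the standard local convergence in probability of such graphs [vdH, Chapter 4], applied along subsequences on which the degree distribution converges, with isolated vertices set aside.

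Condition on a tree-like graph. Each coordinate of $Y(t)$ is a sum of $n$ bounded terms, one for each vertex, and terms at distance greater than $2R$ are independent. For fixed $\varepsilon$, its variance is therefore $O(n)$. Chebyshev's inequality and (5) give (b). ∎

## 5. Proof of Theorem 3

The type coordinates of $y$ sum to $1$, and $s(y)$ is bounded away from $0$. So $y_k/r\le q_k=O(y_k)$ along the trajectory, for $1\le k\le r$.

A vertex-deleting operation isolates its starting vertex, and it creates a vertex of degree $k\ge1$ only when a query finds one of degree $k+1$. Hence $f_{k,j}\le mq_{k+1}-\mathbf 1_{j=k}$, which gives (3).

For the main assertion, by Theorem 1(a) it suffices to approximate $y$ uniformly by solutions of (1) with bounded rates.

**Operating at random replenishes scarce degrees.** Put $F=\sum_{i=1}^rh_i$. This is the drift when all non-isolated vertices operate at rate $1$.

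With probability at least $q_{k+1}^m$, every query of an operation finds a vertex of degree $k+1$. The last vertex found then ends with degree $k$. On the other hand, the operation can destroy only those vertices of degree $k$ that it sees. Hence
$$f_{k,i}\ge q_{k+1}^m-\mathbf 1_{i=k}-mq_k.$$
So for some $c'>0$ we have $F_k(y)\ge c'y_{k+1}^m-O(y_k)$ along the trajectory.

Choose $K>0$ so large that $Kc'u^m-Cu\ge-c/(4r)$ for all $u\in[0,1]$, and put $g_j=KF(y)-f_j(y)$. By (3), there is $C'>0$ such that
$$g_{k,j}\ge c\,\mathbf 1_{j=k}-\frac c{4r}-C'y_k\qquad\text{whenever }a_j>0.$$
Let $\sigma=c/(4rC')$ and $w_k=(1-y_k/\sigma)_+$, which is a Lipschitz function of $x$. Then
$$w_kg_{k,j}\ge c\,w_k\mathbf 1_{j=k}-\frac c{2r}\qquad\text{whenever }a_j>0. \tag{6}$$

**The feedback rule.** Fix $\eta>0$. Define $z$ by $z(0)=y(0)$ and $z'=\sum_{j=1}^rp_jh_j(z)$, where
$$p_j=\frac{a_j}{\max(z_j,\eta)}+Kb,\qquad b=\sum_{j=1}^rb_j,\qquad b_j=a_j\Big(1-\frac{(z_j)_+}{\eta}\Big)_+ .$$
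The $p_j$ are bounded and are Lipschitz in $z$, so $z$ exists on $[0,X]$. Evaluated along $z$, they are bounded measurable functions of $x$, and $z$ is the solution of (1) with these rates. In particular $z_j\ge0$, and so
$$z'=\sum_j(a_j-b_j)f_j(z)+KbF(z).$$
In words, operations on a scarce degree $j$ are cancelled at rate $b_j$ and replaced by operations at random vertices.

**Few operations are cancelled.** Put $e=z-y$. We show that $|e|=O(\eta)$, with constants independent of $\eta$. The argument is a version of the usual estimate for reflection in an orthant (compare [HR]).

The identity $s(y)\big(q_k(z)-q_k(y)\big)=ke_k-q_k(z)\big(s(z)-s(y)\big)$ shows that $|f_j(z)-f_j(y)|=O(|e|)$. Since $F$ is Lipschitz,
$$e'=\sum_jb_jg_j+O(|e|). \tag{7}$$
If $b_k>0$ then $y_k\le\eta+|e|$, so $w_kb_k\ge b_k-O(\eta+|e|)$. Combining this with (6) and (7),
$$(w_ke_k)'\ge c\,b_k-\frac c{2r}\,b-O(\eta+|e|). \tag{8}$$

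Fix $x$. Let $x_k$ be the last time in $[0,x]$ at which $z_k\le\eta$, or $0$ if there is none. Then $b_k=0$ on $(x_k,x]$. Also $w_ke_k\le\eta$ at $x_k$, because $y_k\ge0$ and $e(0)=0$. Integrating (8) over $[0,x_k]$ therefore gives
$$c\int_0^xb_k\le\frac c{2r}\int_0^xb+O\Big(\eta+\int_0^x|e|\Big).$$
Summing over $k=1,\dots,r$ gives $\int_0^xb=O(\eta+\int_0^x|e|)$. By (7), $|e(x)|=O(\eta+\int_0^x|e|)$ too. Gronwall's inequality yields $|e|=O(\eta)$ on $[0,X]$.

To finish, choose $\eta$ small, and then apply Theorem 1(a) to $z$ with $\varepsilon$ small. ∎

**Deduction of Theorem 8.1 of [HW].** That theorem asserts the conclusion of Theorem 3 for the constants $\rho,\rho_1,\dots,\rho_r$ of [W, Theorem 1]. These constants are defined as the final reward and degree coordinates of a particular nonnegative solution of (2), along which $y_r\ge\varepsilon_0$ for a fixed $\varepsilon_0>0$. This solution is a trajectory. The operations defined in [HW, §8.1] delete all vertices of the query graph, so they are vertex-deleting, and Theorem 3 applies. It also gives the required bound on the expected number of vertices with clash colours, since their coordinates in $y$ vanish.

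The theorem is also applied in [HW] to native rules that may leave vertices of the query graph undeleted. For these, (3) follows from the hypotheses and definitions in [W], which include the following.

- We have $f_{k,i}\le Cy_{k+1}$ for $k<r$ and all $i$.
- The solution passes through phases $j=r-1,r-2,\dots$. Phase $j$ uses only degrees $j$ and $j-1$ (only degree $1$ if $j=1$).
- In phase $j>1$ we have $f_{j-1,j}-f_{j-1,j-1}\ge\varepsilon_0$.
- We have $y_{j+1}>0$ at the start of phase $j$, and $y_j>0$ in the rest of it, except possibly at the end of the last phase.

Stop arbitrarily shortly before that end. The first fact, together with $y_r\ge\varepsilon_0$, gives (3) off the diagonal. For the diagonal entry of degree $j-1$, we have $f_{j-1,j-1}\le Cy_j-\varepsilon_0$. For that of degree $j$, (3) holds because $y_j+y_{j+1}$ is bounded away from $0$ during the phase. So Theorem 3 applies again. In neither case have we used any part of the proof in [W].

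## 6. Proof of Corollary 4

Fix a small $\gamma>0$. Stop the algorithm when it reaches the stated state or when $s(Y/n)<\gamma$, whichever comes first. Each step deletes an edge and changes $Y$ by $O(1)$. So there are at most $rn/2$ steps, and a.a.s. the final value of $Y/n$ is within $O(\gamma)$ of $\rho$.

In the pairing model [B], the unqueried half-edges are uniformly paired given the history. So while $s(Y/n)\ge\gamma$, a step at degree $j$ changes $Y$ by $f_j(Y/n)+O(1/n)$ in conditional expectation. Let $j_u$ be the degree chosen at step $u$. By Azuma's inequality, a.a.s.
$$Y(t)=Y(0)+\sum_{u\le t}f_{j_u}\big(Y(u-1)/n\big)+o(n) \tag{9}$$
uniformly until the algorithm stops. The pairing is simple with probability bounded away from $0$, so (9) also holds a.a.s. on the random regular graph.

For each large admissible $n$, pick one run that satisfies (9) and ends within $O(\gamma)$ of $\rho$. Let $A_j(t)$ count its steps at degree $j$ up to time $t$. Interpolate $Y(xn)/n$ and $A_j(xn)/n$ linearly, holding them constant after the stop. These functions are uniformly Lipschitz on $[0,r/2]$, so along a subsequence they converge uniformly to functions $y$ and $\alpha_j$.

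The limit has $s(y)\ge\gamma$, and by (9),
$$y(x)=y(0)+\sum_j\int_0^x f_j(y)\,d\alpha_j .$$
Thus $y$ is a trajectory with $a_j=\alpha_j'$, and it ends within $O(\gamma)$ of $\rho$. Since $\gamma$ is arbitrary, Theorem 3 completes the proof. ∎
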